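\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{deft}{Definition}
\newtheorem*{notat}{Notations}
\newtheorem*{rques}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the three-dimensional\\ finite Larmor radius approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han-Kwan's theorem (\cite{HK}) on the gyrokinetic limit of the three-dimensional Vlasov-Poisson system in the finite Larmor radius scaling. The hypotheses are unchanged, and we also obtain the strong convergence of the electric field. One explicit test function and Plancherel's identity replace the vector-valued $L^p$ averaging lemma, the interpolation of fractional Sobolev spaces and Simon's compactness theorem.
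\end{abstract}

\section{Introduction and main results}

\subsection{Physical motivation}

In a uniform magnetic field of intensity $1/\eps$, an ion streams along a field line while turning around it, with a period and a radius (the Larmor radius) of order $\eps$. Gyrokinetic models describe the slow motion that remains when this rotation is averaged out. If lengths across the field are measured in Larmor radii, the electric field varies along each orbit, and the ion responds to its average over the orbit. Lengths along the field are not rescaled. As a result the Poisson equation degenerates in that direction, and this is the obstacle to justifying the model in three dimensions.

\subsection{Scaling and existing results}

\subsubsection{The mathematical model}

Let $\T=\R/\Z$. The magnetic field is directed along $e_z$, and we write $x=(x_\perp,x_\parallel)\in\T^2\times\T$ and $v=(v_\perp,v_\parallel)\in\R^2\times\R$. When the electrons follow a linearized Maxwell-Boltzmann law, the ion distribution function, of total mass $1$, solves
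\begin{equation}\label{VP}
\left\{
\begin{array}{l}
\cL_\eps f_\eps+E_\eps\cdot\nabla_vf_\eps=0,\\[2pt]
E_\eps=(-\nabla_{x_\perp}V_\eps,\,-\eps\,\partial_{x_\parallel}V_\eps),\\[2pt]
V_\eps-\Delta_{x_\perp}V_\eps-\eps^2\partial^2_{x_\parallel}V_\eps=\int f_\eps\,dv-1,\\[2pt]
f_\eps|_{t=0}=f_{\eps,0},
\end{array}
\right.
\end{equation}
where $\cL_\eps$ is the transport operator of the helical motion:
\[
\cL_\eps=\partial_t+v_\parallel\partial_{x_\parallel}+\frac1\eps\big(v_\perp\cdot\nabla_{x_\perp}+(v\wedge e_z)\cdot\nabla_v\big).
\]
The scaling is discussed in \cite{FS} and \cite{HK}.

\subsubsection{State of the art}

Fr\'enod and Sonnendr\"ucker (\cite{FS}) obtained the limit $\eps\to0$ for a given electric field in three dimensions, and for a self-consistent field in two dimensions. The two-dimensional problem was studied further by Bostan (\cite{Bo}), Fr\'enod and Mouton (\cite{FM}), and Bostan, Finot and Hauray (\cite{BFH}). In that case the Poisson equation gives compactness in all the space variables.

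The limit of \eqref{VP} is due to Han-Kwan (\cite{HK}), whose proof is the only one we know of. His key observation is that streaming along the field lines supplies the missing compactness in $x_\parallel$. To use it, he proves an $L^p$ averaging lemma in the style of \cite{DLM} and \cite{Be} for functions with values in a negative Sobolev space. A further interpolation and Simon's theorem (\cite{Si}) then give compactness of the moments in $v_\parallel$, in a space which is in duality with a fractional Sobolev space containing $E_\eps$.

\subsection{Two-scale convergence and some notations}

\begin{notat}
We set $\Omega=\T^3\times\R^3$, $D_\eps=\operatorname{diag}(1,1,\eps)$ and $W=L^{3/2}_{x_\parallel}(W^{1,3/2}_{x_\perp})$. Fourier coefficients are taken in $x$ only: $\hat u(k)=\int_{\T^3}u\,e^{-ik\cdot x}dx$ for $k\in2\pi\Z^3$. The space $W$ is separable and reflexive, so a bounded sequence in $W$ converges weakly as soon as each of its Fourier coefficients converges. The arrow $\rightharpoonup$ denotes weak-* convergence, and $p'$ is the exponent conjugate to $p$. All functions of $\tau$ are $2\pi$-periodic, and for such a function $U(t,\tau)$ we write
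\[
U^\eps(t)=U(t,t/\eps).
\]
\end{notat}

We use the convergence of Nguetseng (\cite{Ng}) and Allaire (\cite{Al}) in the following form.

\begin{deft}
Let $X$ be a separable Banach space. A bounded sequence $(u_\eps)$ of functions from $\R^+$ to $X'$ \emph{2-scale converges} to $U$ in $X'$ if, for all $T>0$ and $\Psi\in L^1(0,T;\mathcal C_{2\pi}(\R;X))$,
\begin{equation}\label{twoscale}
\int_0^T\langle u_\eps,\Psi^\eps\rangle\,dt\longrightarrow\frac1{2\pi}\int_0^T\!\!\int_0^{2\pi}\langle U,\Psi\rangle\,d\tau\,dt .
\end{equation}
\end{deft}

We will construct the limits explicitly, so the following criterion is all we need.

\begin{lem}\label{criterion}
Let $u_\eps(t)$ and $U(t,\tau)$ be uniformly bounded, weakly-* continuous functions with values in $X'$. If $u_\eps(t)-U^\eps(t)\rightharpoonup0$ for every $t$, then $u_\eps$ 2-scale converges to $U$.
\end{lem}

\begin{proof}
By linearity and density we may take $\Psi=\alpha(t,\tau)\psi$, with $\alpha$ scalar and continuous and $\psi\in X$. By dominated convergence we may replace $u_\eps$ by $U^\eps$. The left-hand side of \eqref{twoscale} becomes $\int_0^T\beta(t,t/\eps)\,dt$, where $\beta=\alpha\langle U,\psi\rangle$ is uniformly continuous. Cutting $[0,T]$ into intervals of length $2\pi\eps$ gives the limit.
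\end{proof}

\subsection{Statement of the result}

Fix $3<p\le\infty$. The assumptions on the initial data are those of \cite{HK}:
\begin{itemize}
\item $f_{\eps,0}\ge0$ and $\int f_{\eps,0}\,dxdv=1$;
\item $(f_{\eps,0})$ is bounded in $L^p_{x,v}$;
\item the initial energy $H_\eps(0)$ is bounded, where $H_\eps(t)=\int|v|^2f_\eps\,dxdv+\eps\int(V_\eps^2+|E_\eps|^2)\,dx$.
\end{itemize}
The gyration is described by the matrices
\[
R(\tau)=\begin{bmatrix}\cos\tau&-\sin\tau&0\\ \sin\tau&\cos\tau&0\\0&0&1\end{bmatrix},
\qquad \cR(\tau)=R(-\pi/2)-R(-\pi/2+\tau).
\]
Note that $\cR(\tau)$ has norm at most $2$, and that its last row and last column vanish.

\begin{thm}\label{main}
Let $(f_\eps,E_\eps)\in L^\infty_t(L^1_{x,v}\cap L^p_{x,v})\times L^\infty_t(L^2_x)$ be global weak solutions of \eqref{VP} in the sense of Arsenev. There exist a subsequence $\eps\to0$ and functions
\[
f_0\in L^1_{x,v}\cap L^p_{x,v},\qquad G\in L^\infty_t(L^1_{x,v}\cap L^p_{x,v}),\qquad \cE\in L^\infty_{t,\tau}(W)
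\]
with the following properties.
\begin{enumerate}
\item[(i)] $f_{\eps,0}\rightharpoonup f_0$ in $L^p_{x,v}$, the field $E_\eps$ 2-scale converges to $\cE$ in $W$, and $f_\eps$ 2-scale converges in $L^p_{x,v}$ to
\[
F(t,\tau,x,v)=G(t,x+\cR(\tau)v,R(\tau)v)\in L^\infty_{t,\tau}(L^1_{x,v}\cap L^p_{x,v}).
\]
\item[(ii)] In the sense of distributions,
\begin{gather}
\partial_tG+v_\parallel\partial_{x_\parallel}G+a\cdot\nabla_xG+b\cdot\nabla_vG=0,\qquad G|_{t=0}=f_0,\label{limV}\\
\cE=(-\nabla_{x_\perp}V,0),\qquad V-\Delta_{x_\perp}V=\int F\,dv-\int f_0\,dxdv,\label{limP}
\end{gather}
where
\begin{align*}
a(t,x,v)&=\frac1{2\pi}\int_0^{2\pi}\cR(\tau)\,\cE(t,\tau,x+\cR(-\tau)v)\,d\tau,\\
b(t,x,v)&=\frac1{2\pi}\int_0^{2\pi}R(\tau)\,\cE(t,\tau,x+\cR(-\tau)v)\,d\tau.
\end{align*}
\item[(iii)] For all $T>0$ and $1\le q<3/2$, $\ E_\eps-\cE^\eps\to0$ strongly in $L^q((0,T)\times\T^3)$.
\end{enumerate}
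\end{thm}

Points (i) and (ii) are the main theorem of \cite{HK}. Point (iii) appears to be new, and we prove it first, because it reduces the nonlinear term to a weak-strong product.

The idea is the following. The Poisson equation damps the Fourier modes of the field with $k_\perp$ large. A mode with $k_\parallel$ large is dispersed by the free motion in a time of order $1/|k_\parallel|$. In so short a time the force changes it by $O(1/|k_\parallel|)$, provided only that $f_\eps E_\eps$ is bounded in $L^\infty_t(L^1_{\rm loc})$. Since there is a single degenerate direction, these errors are square summable.

\begin{rques}\leavevmode
\begin{enumerate}
\item By (iii), the parallel component of $E_\eps$ tends to zero strongly. In \cite{HK} it is shown to tend to zero in the sense of distributions.
\item The filtering in Step 1 comes from \cite{FS}. The bounds of Section \ref{sec:apriori} are essentially those of \cite{HK}, and so is the idea of exploiting the parallel streaming.
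\item Proposition \ref{tail} is an instance of velocity averaging (\cite{GLPS}, \cite{DL}), proved here from scratch. Following a Fourier mode along the free flow and applying Plancherel's identity in $v$ is the method of Bouchut and Desvillettes (\cite{BD}). Test functions transported for a short time are also used in \cite{GSR} and \cite{HK1}.
\end{enumerate}
\end{rques}

\section{A priori uniform estimates}\label{sec:apriori}

\subsection{Lebesgue norms and energy}

Solutions in the sense of Arsenev (\cite{Ar}) are non-negative distributional solutions which, by their construction from regularized systems, satisfy
\[
\|f_\eps(t)\|_{L^q_{x,v}}\le\|f_{\eps,0}\|_{L^q_{x,v}}\quad(1\le q\le p),\qquad H_\eps(t)\le H_\eps(0).
\]
We retain only that, for some $C_0$ independent of $\eps$ and $t$, the function $f_\eps(t)$ lies in
\[
\cK=\Big\{f\ge0:\ \|f\|_{L^p_{x,v}}+\int(1+|v|^2)f\,dxdv\le C_0\Big\}.
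\]
This set is weakly-* closed in $L^p_{x,v}$ and bounded in $L^q_{x,v}$ for $1\le q\le p$. Moreover
\begin{equation}\label{tight}
\int_{|v|\ge M}f\,dxdv\le\frac{C_0}{M^2}\qquad(f\in\cK,\ M>0).
\end{equation}
Below, $C$ denotes constants depending at most on $p$ and $C_0$.

As usual, the equation shows that $f_\eps$ is weakly-* continuous in time after modification on a null set of times. Then $f_\eps(0)=f_{\eps,0}$, $f_\eps(t)\in\cK$ for every $t$, and
\begin{equation}\label{weak}
\Big[\int_\Omega f_\eps\psi\,dxdv\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega f_\eps\,(\cL_\eps\psi+E_\eps\cdot\nabla_v\psi)\,dxdvdt
\end{equation}
for all $0\le t_1\le t_2$ and all smooth $\psi(t,x,v)$ vanishing for large $|v|$.

\subsection{Bounds on the electric field}

\begin{lem}\label{density}
For $f\in\cK$, the density $\rho=\int f\,dv$ satisfies $\|\rho\|_{L^{3/2}_x}\le C$.
\end{lem}

\begin{proof}
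Let $\kappa=\int|v|^2f\,dv$. Splitting the integral at $|v|=M$ gives $\rho\le CM^2\|f\|_{L^3_v}+M^{-2}\kappa$, and the best $M$ gives $\rho\le C\|f\|_{L^3_v}^{1/2}\kappa^{1/2}$. By H\"older's inequality, $\|\rho\|_{L^{3/2}_x}\le C\|f\|_{L^3_{x,v}}^{1/2}\|\kappa\|_{L^1_x}^{1/2}$.
\end{proof}

For $\eps\ge0$, let $A_\eps$ be the operator which maps a density to its field:
\[
\widehat{A_\eps\rho}(k)=m_\eps(k)\hat\rho(k),\qquad m_\eps(k)=\frac{-iD_\eps k}{1+|D_\eps k|^2}.
\]
It vanishes on constants, so $E_\eps=A_\eps\int f_\eps\,dv$. Clearly
\begin{equation}\label{symbol}
|m_\eps(k)|\le\min(1,|k_\perp|^{-1}),\qquad m_\eps(k)\to m_0(k)\quad\text{as }\eps\to0.
\end{equation}

\begin{lem}\label{field}
Uniformly in $\eps\ge0$,
\[
\|A_\eps\rho\|_{L^q_x}\le C\|\rho\|_{L^q_x}\quad(1\le q<\infty),\qquad \|A_\eps\rho\|_W\le C\|\rho\|_{L^{3/2}_x}.
\]
\end{lem}

\begin{proof}
By density we may assume $\rho$ smooth. The function $Y(y)=e^{-|y|}/(4\pi|y|)$ belongs to $W^{1,1}(\R^3)$ and has Fourier transform $(1+|\xi|^2)^{-1}$. Set $\phi(x)=\int_{\R^3}Y(y)\rho(x-D_\eps y)\,dy$. Comparing Fourier coefficients, we find $\phi-\Delta_{x_\perp}\phi-\eps^2\partial_{x_\parallel}^2\phi=\rho$ and
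\[
A_\eps\rho(x)=-D_\eps\nabla\phi(x)=-\int_{\R^3}\nabla Y(y)\rho(x-D_\eps y)\,dy.
\]
Minkowski's inequality gives $\|\phi\|_{L^q}+\|A_\eps\rho\|_{L^q}\le C\|\rho\|_{L^q}$.

For the second bound we use the interior estimate for the Laplacian on the balls $B_1\subset B_2$ of $\R^3$ (\cite[Theorem 9.11]{GT}):
\[
\int_{B_1}|\nabla^2w|^{3/2}dy\le C\int_{B_2}\big(|\Delta w|^{3/2}+|w|^{3/2}\big)dy.
\]
Apply it to $w(y)=\phi(x+D_\eps y)$, whose Laplacian is $(\phi-\rho)(x+D_\eps y)$, and integrate over $x\in\T^3$. This yields $\|\nabla_{x_\perp}A_\eps\rho\|_{L^{3/2}}\le C\|\rho\|_{L^{3/2}}$.
\end{proof}

By these two lemmas $E_\eps(t)$ is bounded in $W$. Since $f_\eps(t)$ is bounded in $L^3_{x,v}$, H\"older's inequality gives
\begin{equation}\label{force}
\int_{|v|\le M}f_\eps(t)\,|E_\eps(t)|\,dxdv\le CM^2\qquad(t\ge0,\ M>0).
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection*{\underline{Step 1}: Filtering the gyration}

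Let $S_\tau(x,v)=(x+\cR(\tau)v,R(\tau)v)$. Differentiating in $\tau$ shows that $S_\tau$ is the flow of $\dot x=-(v_\perp,0)$, $\dot v=-v\wedge e_z$. It is a $2\pi$-periodic group which preserves $|v|$ and Lebesgue measure. Hence $\cK$ is stable under composition with $S_\tau$, and
\begin{equation}\label{cont}
\tau\mapsto\psi\circ S_\tau\ \text{ is continuous in }L^q_{x,v}\qquad(\psi\in L^q_{x,v},\ 1\le q<\infty),
\end{equation}
as one sees by approximating $\psi$ in $\mathcal C_c(\Omega)$. For smooth $\varphi(t,x,v)$ and $\xi\in\R^3$, the chain rule gives
\begin{align}
\cL_\eps(\varphi\circ S_{t/\eps})&=(\partial_t\varphi+v_\parallel\partial_{x_\parallel}\varphi)\circ S_{t/\eps},\label{chain1}\\
\xi\cdot\nabla_v(\varphi\circ S_\tau)&=\big(\cR(\tau)\xi\cdot\nabla_x\varphi+R(\tau)\xi\cdot\nabla_v\varphi\big)\circ S_\tau.\label{chain2}
\end{align}
Define $g_\eps(t)=f_\eps(t)\circ S_{-t/\eps}\in\cK$. If $\varphi$ vanishes for large $|v|$, the choice $\psi=\varphi\circ S_{t/\eps}$ in \eqref{weak} gives
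\begin{equation}\label{weakg}
\Big[\int_\Omega g_\eps\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega g_\eps\,(\partial_t\varphi+v_\parallel\partial_{x_\parallel}\varphi)+\int_{t_1}^{t_2}\!\!\int_\Omega f_\eps E_\eps\cdot\nabla_v(\varphi\circ S_{t/\eps}).
\end{equation}

By \eqref{force} and \eqref{chain2}, for each $\varphi\in\mathcal C_c^\infty(\Omega)$ the functions $t\mapsto\int g_\eps(t)\varphi$ are bounded and Lipschitz, uniformly in $\eps$. We apply Ascoli's theorem to a countable family of such $\varphi$, dense in $L^{p'}_{x,v}$. A diagonal extraction gives a subsequence and a weakly-* continuous $G:\R^+\to\cK$ such that
\[
g_\eps(t)\rightharpoonup G(t)\quad\text{in }L^p_{x,v},\text{ for every }t\ge0.
\]
No further extraction will be needed. At $t=0$ we get $f_{\eps,0}\rightharpoonup f_0:=G(0)$, and $\int f_0\,dxdv=1$ by \eqref{tight}.

\subsection*{\underline{Step 2}: Identifying the 2-scale limits}

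We define
\[
F(t,\tau)=G(t)\circ S_\tau\in\cK,\qquad \cE(t,\tau)=A_0\int F(t,\tau)\,dv.
\]
Then \eqref{limP} holds by the definition of $A_0$, and $\cE$ is bounded in $W$ by Lemmas \ref{density} and \ref{field}.

Let $\psi\in L^{p'}_{x,v}$. By \eqref{cont}, $\int F(t,\tau)\psi=\int G(t)\,\psi\circ S_{-\tau}$ is continuous in $(t,\tau)$. Also, the functions $\psi\circ S_{-\tau}$ form a compact subset of $L^{p'}_{x,v}$, and a bounded weakly-* convergent sequence converges uniformly on compact sets. Therefore, for every $t$,
\begin{equation}\label{pointwise}
\int_\Omega\big(f_\eps(t)-F^\eps(t)\big)\psi=\int_\Omega\big(g_\eps(t)-G(t)\big)\,\psi\circ S_{-t/\eps}\longrightarrow0.
\end{equation}
By \eqref{tight}, this convergence and the continuity of $\int F\psi$ and $\int f_\eps\psi$ extend to all bounded $\psi$. Taking $\psi=e^{-ik\cdot x}$ and using \eqref{symbol}, we see that $E_\eps$ and $\cE$ are weakly continuous in $W$, and that $E_\eps(t)-\cE^\eps(t)\rightharpoonup0$ in $W$ for every $t$. Lemma \ref{criterion}, applied to $f_\eps$ and to $E_\eps$, proves (i).

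\subsection*{\underline{Step 3}: Getting strong convergence of the field}

Fix $T>0$, $M>0$ and a smooth radial function $\chi(v)$ with $0\le\chi\le1$, equal to $1$ for $|v|\le M$ and to $0$ for $|v|\ge2M$. In this step, $C_*$ denotes constants which may also depend on $T$ and $\chi$. We consider the truncated density and fields
\[
r_\eps=\int\chi f_\eps\,dv,\qquad u_\eps=A_\eps r_\eps,\qquad U=A_0\int\chi F\,dv.
\]
Since $\cK$ is bounded in $L^2_{x,v}$, their norms in $L^2_x$ are at most $C_*$. The next estimate is the heart of the proof.

\begin{prop}\label{tail}
For $\lambda\ge1$, let $\Lambda=\{k\in2\pi\Z^3:\ |k_\perp|\le\lambda,\ |k_\parallel|\le\lambda^7\}$. Then for all $\eps$,
\[
\sum_{k\notin\Lambda}\int_0^T|\hat u_\eps(t,k)|^2dt\le\frac{C_*}\lambda.
\]
\end{prop}

\begin{proof}
By \eqref{symbol}, the modes with $|k_\perp|>\lambda$ contribute at most $C_*/\lambda^2$, and for the others $|\hat u_\eps|\le|\hat r_\eps|$. So fix $k$ with $|k_\perp|\le\lambda$ and $|k_\parallel|>\lambda^7$, and let $h=\lambda/|k_\parallel|\le1$. We transport a plane wave along the helices:
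\[
\psi_s(x,v)=\chi(v)\,e^{-ik\cdot(x+\cR(s/\eps)v)}\,e^{isk_\parallel v_\parallel},\qquad I(t,s)=\int_\Omega f_\eps(t)\,\psi_s\,dxdv.
\]
Note that $I(t,0)=\hat r_\eps(t,k)$, and that $k\cdot\cR(s/\eps)v$ involves only $k_\perp$ and $v_\perp$.

\medskip\noindent\emph{Effect of the force.}
Since $\chi$ is radial, \eqref{chain1} shows that $\psi$ solves $\cL_\eps\psi=0$, with $s$ as the time variable. So do its translates in time. For $0\le s\le h$ we have
\[
|\nabla_v\psi_s|\le\|\nabla\chi\|_{L^\infty}+2|k_\perp|+s|k_\parallel|\le C_*\lambda.
\]
Hence \eqref{weak} on $[t,t+s]$ and \eqref{force} give
\begin{equation}\label{drift}
|I(t+s,s)-\hat r_\eps(t,k)|=\Big|\int_0^s\!\!\int_\Omega(f_\eps E_\eps)(t+\sigma)\cdot\nabla_v\psi_\sigma\,dxdvd\sigma\Big|\le C_*\lambda h=\frac{C_*\lambda^2}{|k_\parallel|}.
\end{equation}

\noindent\emph{Effect of the streaming.}
By the Cauchy-Schwarz inequality on the disc $|v_\perp|\le2M$,
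\[
|I(t,s)|^2\le C_*\int_{\R^2}\Big|\int_\R\chi(v)\hat f_\eps(t,k,v)\,e^{isk_\parallel v_\parallel}dv_\parallel\Big|^2dv_\perp.
\]
Plancherel's identity in $v_\parallel$ then gives
\begin{equation}\label{mixing}
\int_\R|I(t,s)|^2ds\le\frac{C_*}{|k_\parallel|}\,\|\hat f_\eps(t,k,\cdot)\|_{L^2_v}^2.
\end{equation}

\noindent\emph{Conclusion.}
By \eqref{drift}, $|\hat r_\eps(t,k)|^2\le2|I(t+s,s)|^2+C_*\lambda^4/k_\parallel^2$. We average over $s\in[0,h]$, integrate over $t\in[0,T]$, and use \eqref{mixing} with $h|k_\parallel|=\lambda$:
\begin{align*}
\int_0^T|\hat r_\eps(t,k)|^2dt&\le\frac2h\int_0^{T+1}\!\!\int_0^h|I(t,s)|^2ds\,dt+\frac{C_*\lambda^4}{k_\parallel^2}\\
&\le\frac{C_*}\lambda\int_0^{T+1}\|\hat f_\eps(t,k,\cdot)\|_{L^2_v}^2dt+\frac{C_*\lambda^4}{k_\parallel^2}.
\end{align*}
Now sum over $k$. By Parseval's identity the first terms add up to at most $C_*/\lambda$. So do the second terms, because there are at most $C\lambda^2$ values of $k_\perp$ and $\sum_{|k_\parallel|>\lambda^7}k_\parallel^{-2}\le C\lambda^{-7}$.
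\end{proof}

\begin{coro}\label{strong}
Point (iii) of Theorem \ref{main} holds.
\end{coro}

\begin{proof}
By Parseval's identity and Proposition \ref{tail},
\[
\int_0^T\|u_\eps-U^\eps\|_{L^2_x}^2dt\le\sum_{k\in\Lambda}\int_0^T|\hat u_\eps-\hat U^\eps|^2(t,k)\,dt+\frac{C_*}\lambda+2\int_0^T\sup_\tau\sum_{k\notin\Lambda}|\hat U(t,\tau,k)|^2dt.
\]
The first sum has finitely many terms. Each tends to $0$ with $\eps$, by \eqref{pointwise} with $\psi=\chi e^{-ik\cdot x}$, \eqref{symbol} and dominated convergence. The last term does not depend on $\eps$. Its integrand is bounded, and tends to $0$ as $\lambda\to\infty$ because, for each $t$, the set $\{U(t,\tau):\tau\in\R\}$ is compact in $L^2_x$ by \eqref{cont}. Letting $\eps\to0$ and then $\lambda\to\infty$, we obtain $u_\eps-U^\eps\to0$ in $L^2((0,T)\times\T^3)$.

It remains to remove the truncation. By Lemma \ref{field} and \eqref{tight}, for every $t$,
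\[
\|E_\eps-u_\eps\|_{L^1_x}+\|\cE^\eps-U^\eps\|_{L^1_x}\le C/M^2.
\]
As $M$ is arbitrary, $E_\eps-\cE^\eps\to0$ in $L^1((0,T)\times\T^3)$. This difference is bounded in $L^{3/2}$, so by H\"older's inequality it tends to $0$ in $L^q$ for all $1\le q<3/2$.
\end{proof}

\subsection*{\underline{Step 4}: Passing to the limit}

Let $\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$, and take $t_1=0$, $t_2=T$ in \eqref{weakg}. The terms containing $g_\eps$ converge by Step 1 and dominated convergence.

In the last term, $\nabla_v(\varphi\circ S_\tau)$ is bounded and supported in a fixed compact set. Replacing $E_\eps$ by $\cE^\eps$ therefore produces an error of at most
\[
C_\varphi\,\|f_\eps\|_{L^\infty_t(L^p_{x,v})}\,\|E_\eps-\cE^\eps\|_{L^{p'}((0,T)\times\T^3)},
\]
which tends to $0$ by Corollary \ref{strong}, since $p'<3/2$. What remains is $\int_0^T\langle f_\eps,\Psi^\eps\rangle\,dt$, with
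\[
\Psi(t,\tau)=\cE(t,\tau)\cdot\nabla_v(\varphi(t)\circ S_\tau).
\]
By \eqref{cont} and Lemma \ref{field}, $\tau\mapsto\cE(t,\tau)$ is continuous in $L^1_x$. It is bounded in $L^{3/2}_x$, hence also continuous in $L^{p'}_x$. Thus $\Psi$, with values in $L^{p'}_{x,v}$, is bounded, continuous in $\tau$ and measurable in $t$ (being weakly continuous). It is admissible in \eqref{twoscale}, and (i) gives
\[
\int_0^T\langle f_\eps,\Psi^\eps\rangle\,dt\longrightarrow\frac1{2\pi}\int_0^T\!\!\int_0^{2\pi}\!\!\int_\Omega F\,\Psi=\int_0^T\!\!\int_\Omega G\,(a\cdot\nabla_x\varphi+b\cdot\nabla_v\varphi).
\]
The equality follows from \eqref{chain2}, after composing the integrand with $S_{-\tau}$. We have proved
\[
\int_\Omega f_0\,\varphi(0)+\int_0^T\!\!\int_\Omega G\,\big(\partial_t\varphi+v_\parallel\partial_{x_\parallel}\varphi+a\cdot\nabla_x\varphi+b\cdot\nabla_v\varphi\big)=0.
\]
Finally, $(a,b)$ is divergence free in $(x,v)$, since it is the mean over $\tau$ of the images of the divergence-free fields $(0,\cE(t,\tau,x))$ under the measure-preserving maps $S_\tau$. The last identity is thus the weak formulation of \eqref{limV}. This proves (ii) and completes the proof of Theorem \ref{main}.\qed

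\section{Concluding comments}

\subsection{Comments on the proof}

The product $f_\eps E_\eps$ is not known to be bounded in $L^2$, which is why \cite{HK} turns to the $L^p$ theory of velocity averages. In \eqref{drift} its $L^1$ bound is enough, so the compactness argument takes place in $L^2$ and needs no Sobolev space of fractional or negative order. Compactness in time reduces to Ascoli's theorem for scalar functions. Since $F$ is built from $G$, we need neither the 2-scale compactness theorem nor a constraint equation for the profile.

The strict inequality $p>3$ is used only in Step 4. The second-order elliptic estimate in Lemma \ref{field} serves only to place the convergence of $E_\eps$ in the space $W$. The derivation of the limit system does not depend on it.

\subsection{The case of a fixed background of ions}

The term $V_\eps$ in the Poisson equation is essential to the argument. Without it, the symbol $m_\eps(k)$ has size $1/(\eps|k_\parallel|)$ on the modes $k_\perp=0$, $k_\parallel\neq0$, and both \eqref{symbol} and Lemma \ref{field} fail. This is the model for electrons in a fixed background of ions, whose plasma oscillations and instabilities are studied in \cite{HK2}.

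\begin{thebibliography}{99}

\bibitem{Al} G. Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.}, 23:1482--1518, 1992.

\bibitem{Ar} A. A. Arsenev. Existence in the large of a weak solution of Vlasov's system of equations. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 15:136--147, 1975.

\bibitem{Be} M. B\'ezard. R\'egularit\'e $L^p$ pr\'ecis\'ee des moyennes dans les \'equations de transport. \emph{Bull. Soc. Math. France}, 122:29--76, 1994.

\bibitem{Bo} M. Bostan. The Vlasov-Poisson system with strong external magnetic field. Finite Larmor radius regime. \emph{Asymptot. Anal.}, 61:91--123, 2009.

\bibitem{BFH} M. Bostan, A. Finot and M. Hauray. The effective Vlasov-Poisson system for strongly magnetized plasmas. \emph{C. R. Math. Acad. Sci. Paris}, 354:771--777, 2016.

\bibitem{BD} F. Bouchut and L. Desvillettes. Averaging lemmas without time Fourier transform and application to discretized kinetic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 129:19--36, 1999.

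\bibitem{DL} R. J. DiPerna and P.-L. Lions. Global weak solutions of Vlasov-Maxwell systems. \emph{Comm. Pure Appl. Math.}, 42:729--757, 1989.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer. $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 8:271--287, 1991.

\bibitem{FM} E. Fr\'enod and A. Mouton. Two-dimensional finite Larmor radius approximation in canonical gyrokinetic coordinates. arXiv:1011.0826, 2010.

\bibitem{FS} E. Fr\'enod and E. Sonnendr\"ucker. The finite Larmor radius approximation. \emph{SIAM J. Math. Anal.}, 32:1227--1247, 2001.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.

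\bibitem{GSR} F. Golse and L. Saint-Raymond. Velocity averaging in $L^1$ for the transport equation. \emph{C. R. Math. Acad. Sci. Paris}, 334:557--562, 2002.

\bibitem{HK} D. Han-Kwan. The three-dimensional finite Larmor radius approximation. \emph{Asymptot. Anal.}, 66:9--33, 2010. arXiv:0812.2528.

\bibitem{HK1} D. Han-Kwan. $L^1$ averaging lemma for transport equations with Lipschitz force fields. arXiv:1011.6032, 2010.

\bibitem{HK2} D. Han-Kwan. On the three-dimensional finite Larmor radius approximation: the case of electrons in a fixed background of ions. arXiv:1011.6041, 2010.

\bibitem{Ng} G. Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.}, 20:608--623, 1989.

\bibitem{Si} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
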